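\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\dec}{\mathrm{dec}}

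\title{Cyclotomic $p$-adic multi-zeta values of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\"Unver showed that for $p\nmid M$ the $p$-adic periods of the unipotent fundamental group of $\Gm\setminus\mu_M$ lie in an algebra generated by regularised iterated sums. We remove the hypothesis on $p$ and prove the converse. In each weight, the cyclotomic $p$-adic multi-zeta values of all levels span the same vector space as the regularised $p$-adic limits of the series which define the complex values. We give an explicit cofinal set of levels at which this equality holds, show that it does not hold at every level, and determine \"Unver's algebra for every $M$.
\end{abstract}

\maketitle

\section{Introduction}

The unipotent fundamental group of $\Gm\setminus\mu_N$ gives mixed Tate motives over $\Q(\mu_N)$ \cite{DG}. Their complex periods are generated by $2\pi i$ and by the limits as $n\to\infty$, when they exist, of the sums
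\begin{equation}\label{sums}
\sigma(\underline{s};\underline{\xi})(n):=\sum_{0<n_1<\cdots<n_k<n}\frac{\xi_1^{n_1}\cdots\xi_k^{n_k}}{n_1^{s_1}\cdots n_k^{s_k}},\qquad s_i\geq1,\quad \xi_i\in\mu_N .
\end{equation}
We call $N$ the {\it level} and $\sum s_i$ the {\it weight}. The $p$-adic periods are the {\it cyclotomic $p$-adic multi-zeta values} (or {\it cmv}). They are defined through the frobenius or through Coleman integration, and neither definition provides a series. The problem of finding one appears in \cite[5.28]{DG}.

For a level $M$ prime to $p$, \"Unver \cite{U1,U2} found a way to regularise sums like \eqref{sums}, with congruence conditions modulo $p$ on the $n_i$, so that they have $p$-adic limits. He proved that the algebra $\cZ_M$ of {\it cmv}'s is contained in the algebra $\cP_M$ generated by two families of such limits \cite[Theorem 1.1]{U2}. Jarossay \cite{J1,J2} obtained formulas in both directions between these {\it cmv}'s and multiple harmonic sums, and a shorter formula in level one was given recently in \cite{FJ}. When $p$ divides the level, several roots of unity lie in one residue disc and the curve has bad reduction. In \cite{J3} Jarossay extends the differential equation of the frobenius to such levels. It contains one unknown non-commutative series for each residue disc. He computes these series and uses them as the definition of adjoint values. As far as we know, they have not been compared with the $p$-adic iterated integrals ending at the individual roots of unity.

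In this paper $p$ and $N$ are arbitrary. We write
$$
N=qM,\qquad q\text{ a power of }p,\quad p\nmid M,
$$
and denote by $\bar\xi\in\mu_M$ the prime-to-$p$ component of $\xi\in\mu_N\subset\Cp$. The {\it cmv}'s of level $N$ are the regularised iterated integrals from $0$ to $1$ on $\Gm\setminus\mu_N$ in the sense of Coleman and Berkovich, for the branch $\log p=0$. Let $\cZ_{N,w}$ be the $\Q(\mu_N)$-span of those of weight $w$, and $\cZ_N:=\sum_w\cZ_{N,w}$. The same convention for dropping $w$ applies to the other spaces below.

The paper is organised as follows. In \S2 we extend \"Unver's regularisation to all levels. Each sum \eqref{sums} has a unique expansion, with locally analytic coefficients, in terms of certain basic divergent sums. Its regularisation $\tilde\sigma$ is the coefficient of $1$, and we call
$$
\us(\underline{s};\underline{\xi}):=\lim_{n\to\infty}\tilde\sigma(\underline{s};\underline{\xi})(p^{n!})
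$$
a {\it cyclotomic $p$-adic iterated sum} (or {\it cis}). Let $\cL_{N,w}$ be the $\Q(\mu_N)$-linear span of the {\it cis} of level $N$ and weight $w$. Our main result, proved in \S4, is

\begin{theorem}\label{main}
Let $N^*:=\operatorname{lcm}(N,p,1,2,\dots,q)$. For all $p$, $N$ and $w$ we have
$$
\cL_{N,w}\subseteq\cZ_{N,w}\subseteq\cL_{N^*,w}.
$$
In particular $\cZ_{N,w}=\cL_{N,w}$ whenever $N=N^*$, and
$$
\bigcup_N\cZ_{N,w}=\bigcup_N\cL_{N,w}.
$$
\end{theorem}

The first step, in \S3, is to identify the {\it cis} at a fixed level. Let $\Phi_\xi$ be the generating series, in non-commuting variables $e_0$ and $(e_a)_{a\in\mu_N}$, of the iterated integrals from $0$ to $\xi$. For $c\in\mu_M$ put
\begin{equation}\label{Tc}
T_c:=\sum_{\bar\xi=c}\Phi_\xi^{-1}e_\xi\Phi_\xi .
\end{equation}
We give weight $d-1$ to the coefficient in $T_c$ of a monomial of degree $d$, and let $\cT_{N,w}\subseteq\cZ_{N,w}$ be the $\Q(\mu_N)$-span of the products of such coefficients of total weight $w$.

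\begin{theorem}\label{fixed}
If $p\mid N$, then $\cL_{N,w}=\cT_{N,w}$ for all $w$.
\end{theorem}

The two theorems determine the algebra of \cite{U2}. It consists of periods of level $pM$.

\begin{corollary}\label{unver}
Let $p\nmid M$. Then $\cP_M=\cT_{pM}\cap\Q_p(\mu_M)\subseteq\cZ_{pM}$. If $M$ is divisible by $1,2,\dots,p-1$, then $\cP_M[\mu_p]=\cZ_{pM}$. In particular, for $p=2$ we have $\cP_M=\cZ_{2M}$ for every odd $M$.
\end{corollary}

One would like to replace $N^*$ by $N$ in Theorem \ref{main}. This is not possible, for instance when $N$ is a power of $p$ and $N\geq5$.

\begin{proposition}\label{sharp}
Let $p\mid N$. Then $\cZ_{N,1}=\cL_{N,1}$ if and only if $-1$ and the primes dividing $M$ generate $(\Z/q)^\times$.
\end{proposition}

In higher weights we do not determine the exact set of levels with $\cZ_{N,w}=\cL_{N,w}$.

The main difficulty in Theorem \ref{main} is that the {\it cis} only see the total monodromy $T_c$ around a residue disc. Modulo products, the integrals whose poles and endpoint all lie in one disc cancel in \eqref{Tc}. We recover them by deforming the $q$-th roots of unity to powers of a variable $t$. The resulting differential equation in $t$ is singular at the roots of unity of order at most $q$, and its residues at those of $p$-power order commute with each other.

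Finally, we indicate what is taken from earlier work. The regularisation, the pattern of Lemma \ref{sum} and Proposition \ref{free}, and the rotation of monomials in Lemma \ref{mixed} come from \cite{U1,U2}. Lemma \ref{frob} and Proposition \ref{formula} are variants of results of Jarossay \cite{J2,J3}, and for $p\nmid N$ Proposition \ref{RT} is close to \cite{J2}; we give direct proofs. Proposition \ref{linear} has complex analogues in the spanning theorems for symmetric values \cite{Ya,An}. The deformation in \S4.3 was suggested by the study of polylogarithms on tori in \cite{CRR}.

\section{Iterated sum series of arbitrary level}

Let $\X:=\Z_p\times\Z/M$. The set $\N=\{1,2,\dots\}$, embedded diagonally, is dense in $\X$. So the ring $\cF$ of locally analytic functions $\X\to\Cp$ can be regarded as a ring of functions on $\N$. Let $\iota\in\cF$ be the function $n\mapsto n$. Its zeros are the points $x_l:=(0,l)$ for $l\in\Z/M$. Expansions at a point $x$ are taken in the coordinate $\epsilon=\iota-\iota(x)$. For $\xi\in\mu_N$ the function $\xi^n$ is locally constant, with value $\bar\xi^{\,l}$ at $x_l$. We write $(\tau f)(n):=f(n+1)$.

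For functions $f_1,\dots,f_k$ on $\N$ let
$$
\sigma(f_1,\dots,f_k)(n):=\sum_{0<n_1<\cdots<n_k<n}f_1(n_1)\cdots f_k(n_k),
$$
with $\sigma(\emptyset)=1$. The {\it product formula} writes a product of two such functions as the sum over all interleavings of the two sequences, in which an entry of one sequence may also be multiplied with an entry of the other.

A {\it letter} is a pair $u=(s,\xi)\in\N\times\mu_N$, and we put $a_u(n):=\xi^nn^{-s}$. The letter is {\it tame} if $\xi\in\mu_M$. In that case let $\rho_u(n):=a_u(n)$ if $p\mid n$, and $\rho_u(n):=0$ otherwise. A word $\uu=(u_1,\dots,u_k)$ with $u_i=(s_i,\xi_i)$ has depth $k$ and weight $w(\uu):=\sum s_i$. We write $\sigma(\uu):=\sigma(a_{u_1},\dots,a_{u_k})$ for the sum \eqref{sums}. For a tame word we put $\sigma_p(\uu):=\sigma(\rho_{u_1},\dots,\rho_{u_k})$. The expansion of $\rho_{(s,\xi)}$ at $x_l$ is $\xi^l\epsilon^{-s}$, so Fourier inversion on $\Z/M$ gives
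\begin{equation}\label{split}
\cF[1/\iota]=\cF\oplus\bigoplus_{u\text{ tame}}\Cp\,\rho_u .
\end{equation}

\begin{lemma}\label{sum}
Let $f$ be locally analytic on $\X\times\X$, let $s\geq0$, and let $\uv$ be a tame word. There are locally analytic functions $f_{\underline{t}}$ on $\X\times\X$, indexed by tame words and almost all zero, such that for $x\in\X$ and $n\in\N$,
$$
\sum_{0<m<n}f(x,m)\,m^{-s}\sigma_p(\uv)(m)=\sum_{\underline{t}}f_{\underline{t}}(x,n)\,\sigma_p(\underline{t})(n).
$$
If $s=0$ and $\uv$ is empty, then the left hand side is itself locally analytic.
\end{lemma}

\begin{proof}
We begin with the last assertion. Let $P=p^aM$ with $a$ large. For $0\leq i<P$ and $x$ in a fixed coset of $P\X$ we have $f(x,i+Py)=\sum_jf_{ij}(x)y^j$, where the $f_{ij}$ are power series on the coset with Gauss norms $O(p^{-j})$. By the von Staudt--Clausen theorem, $\sum_{0\leq y<Y}y^j$ is a polynomial in $Y$ whose coefficients have absolute value at most $p(j+1)$. Hence for $n=i_0+PY$, with $0\le i_0<P$ fixed, $\sum_{0<m<n}f(x,m)$ is a convergent power series in $x$ and $Y$.

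In general we use induction on the depth of $\uv$. As in \eqref{split}, expansion at the points $m=x_l$ gives a finite sum
$$
f(x,m)m^{-s}=f_0(x,m)+\sum_uc_u(x)\rho_u(m)
$$
with $f_0$ and the $c_u$ locally analytic. The term $c_u\rho_u$ contributes $c_u(x)\sigma_p(\uv,u)(n)$. The function $F(x,n):=\sum_{0<m<n}f_0(x,m)$ is locally analytic, which settles the case of empty $\uv$. If $\uv=(\uv',u)$, summation by parts shows that $f_0$ contributes
$$
F(x,n)\sigma_p(\uv)(n)-\sum_{0<m<n}F(x,m+1)\rho_u(m)\sigma_p(\uv')(m),
$$
and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{free}
The functions $\sigma_p(\uv)$, for $\uv$ tame, are linearly independent over $\cF[1/\iota]$.
\end{proposition}

\begin{proof}
Let $\mathcal{M}$ be the ring of locally meromorphic functions on $\X$. Each of them has finitely many poles, and by density a $\tau$-invariant one is constant. A non-zero ideal of $\mathcal M$ contains the characteristic function of a coset of an open subgroup. So a non-zero $\tau$-stable ideal contains $1$.

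Consider relations $\sum f_{\uv}\,\sigma_p(\uv)=0$ with $f_{\uv}\in\mathcal M$, valid for all large $n$. Since $\tau\sigma_p(\uv,u)=\sigma_p(\uv,u)+\rho_u\sigma_p(\uv)$, applying $\tau$ gives a shifted relation with coefficients $\tau f_{\uv}+\sum_u\rho_u\,\tau f_{(\uv,u)}$.

Suppose that a non-zero relation exists. Choose one whose largest depth $d$ is minimal, and then whose set $V$ of words of depth $d$ with non-zero coefficient is minimal. We have $d\geq1$. Fix $(\uv',u_0)\in V$. Its coefficients in the relations involving only $V$ and words of smaller depth form a non-zero $\tau$-stable ideal. So we may assume that $f_{(\uv',u_0)}=1$. By minimality, the difference of the relation and its shift is the zero relation. Hence the coefficients of depth $d$ are constants, and
$$
f_{\uv'}-\tau f_{\uv'}=\sum_uf_{(\uv',u)}\,\rho_u .
$$
The principal parts of the left hand side at the points of a coset of $\Z$ add up to zero. The points $x_l$ lie in distinct cosets of $\Z$, so the right hand side has no poles. By \eqref{split} this contradicts $f_{(\uv',u_0)}=1$.
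\end{proof}

Let $\cF_\sigma$ be the free $\cF$-module with basis the $\sigma_p(\uv)$, and let $\fr:\cF_\sigma[1/\iota]\to\cF[1/\iota]$ take the coefficient of $\sigma_p(\emptyset)=1$. By the product formula $\cF_\sigma$ is a ring and $\fr$ is a ring homomorphism. By Lemma \ref{sum}, $\sigma(f_1,\dots,f_k)\in\cF_\sigma$ whenever all $f_i$ lie in $\cF[1/\iota]$.

\begin{definition}
The {\it regularisation} of such a sum is $\tilde\sigma:=\fr(\sigma)\in\cF$. We write the expansion of $\tilde\sigma(\uu)$ at $x_l$ as $\sum_{j\geq0}\us_j(\uu)[l]\,\epsilon^j$, and give $\us_j(\uu)[l]$ the weight $w(\uu)+j$. Let $\cR_{N,w}$ be the $\Q(\mu_N)$-span of the products of these numbers of total weight $w$, and let $\cR^{\dec}_w:=\sum_{0<v<w}\cR_{N,v}\cR_{N,w-v}$.
\end{definition}

Since $p^{n!}\to x_1$, the {\it cis} is $\us(\uu)=\us_0(\uu)[1]$. Thus $\cL_{N,w}\subseteq\cR_{N,w}$, and the product formula gives $\cL_{N,v}\cL_{N,w}\subseteq\cL_{N,v+w}$. By Proposition \ref{free}, $\tilde\sigma(\uu)$ does not change when $N$ is replaced by a multiple $N'$. So $\cL_{N,w}\subseteq\cL_{N',w}$ and $\cR_{N,w}\subseteq\cR_{N',w}$.

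Our next aim is to show that $\cR_{N,w}=\cL_{N,w}$ when $p\mid N$. Introduce non-commuting variables $y_u$, with $y_{(s,\xi)}$ of degree $s$, and put
$$
a:=\sum_ua_uy_u,\qquad H:=\sum_{\uu}\sigma(\uu)\,y_{u_k}\cdots y_{u_1},\qquad \tilde H:=\fr(H).
$$
The series $H$ is characterised by $\tau H=(1+a)H$ and $H(1)=1$.

\begin{lemma}\label{factor}
There is a unique pair of series $(J,b)$, with parts of degree zero $1$ and $0$, such that $J$ has coefficients in $\cF$, $b$ has coefficients in $\bigoplus\Cp\rho_u$, $J(1)=1$, and
\begin{equation}\label{facteq}
(\tau J)(1+b)=(1+a)J .
\end{equation}
Moreover $J=\tilde H$.
\end{lemma}

\begin{proof}
In degree $d$ the equation prescribes $(\tau-1)J_d+b_d$ in terms of lower degrees, with coefficients in $\cF[1/\iota]$. By \eqref{split} and the last part of Lemma \ref{sum} there is exactly one solution with $J_d(1)=0$. Write $b=\sum b_u\rho_u$ with constant series $b_u$, and put $H_p:=\sum_{\uu}\sigma_p(\uu)\,b_{u_k}\cdots b_{u_1}$. Then $\tau H_p=(1+b)H_p$ and $H_p(1)=1$. Hence $H=JH_p$, and applying $\fr$ gives $\tilde H=J$.
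\end{proof}

\begin{lemma}\label{cong}
Let $\uu=(u_1,\dots,u_k)$ be a non-empty word and $\chi(\uu):=\bar\xi_1\cdots\bar\xi_k$.

{\rm(i)} There is a number $C(\uu)$ such that for all $j$ and $l$,
$$
\us_j(\uu)[l+1]\equiv\chi(\uu)\,\us_j(\uu)[l]+\delta_{j0}\,C(\uu)\pmod{\cR^{\dec}_{w(\uu)+j}}.
$$

{\rm(ii)} With $S_i:=s_1+\dots+s_i$, the following number lies in $\cR^{\dec}_{w(\uu)}$:
$$
\sum_{i=0}^{k-1}(-1)^i\us_{S_i}(u_{i+1},\dots,u_k)[0]+\sum_{i=0}^{k-2}(-1)^i\us_{S_i+s_k}(u_{i+1},\dots,u_{k-1})[0].
$$
\end{lemma}

\begin{proof}
(i) Let $(\theta f)(x):=f(x+x_1)$, and let $\kappa$ be the automorphism $y_{(s,\xi)}\mapsto\bar\xi y_{(s,\xi)}$. Then $\theta a=\kappa a$, and $\theta$ multiplies each $\rho_u$ by a constant. Put $C:=(\theta\tilde H)(1)$. The two pairs $(\theta\tilde H\cdot C^{-1},\,C\cdot\theta b\cdot C^{-1})$ and $(\kappa\tilde H,\kappa b)$ satisfy the conditions of Lemma \ref{factor} with $\kappa a$ in place of $a$. By uniqueness $\theta\tilde H=\kappa\tilde H\cdot C$. Evaluation at $x_0$ shows that the coefficients of $C$ in degree $d$ lie in $\cR_{N,d}$. Expansion at $x_l$ then gives the congruence.

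(ii) Expand at $x_0$. There $a=\sum\epsilon^{-s}y_{(s,\xi)}$, and $b$ also involves only negative powers of $\epsilon$. By \eqref{facteq},
$$
W:=(1+a)(\tilde H-1)(1+a)^{-1}=W_++W_-+W_+W_-,
$$
where $W_+:=\tau\tilde H-1$ and $W_-:=(1+b)(1+a)^{-1}-1$. The series $W_-$ involves only negative powers of $\epsilon$. The series $W_+$ involves only positive powers, because $\tilde H(1)=1$. In $W$, the coefficient of $\epsilon^j$ times a monomial of degree $d$ lies in $\cR_{N,d+j}$, and vanishes unless $d+j\geq1$. By induction on $d$ the same holds for $W_+$ and $W_-$. So the coefficient of $\epsilon^0y_{u_k}\cdots y_{u_1}$ in $W$, which equals that in $W_+W_-$, lies in $\cR^{\dec}_{w(\uu)}$. This coefficient is the number in the statement.
\end{proof}

\begin{proposition}\label{linear}
If $p\mid N$, then $\cR_{N,w}=\cL_{N,w}$ for all $w$.
\end{proposition}

\begin{proof}
Let $w\geq1$. By induction $\cR^{\dec}_w\subseteq\cL_{N,w}$. We show that every $\us_j(\uu)[l]$ of weight $w$ is $\equiv0$ modulo $\cL_{N,w}$. By definition this holds for $j=0$ and $l=1$.

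First let $j=0$ and $\chi(\uu)=1$. Summing Lemma \ref{cong}(i) over $l\in\Z/M$ gives $C(\uu)\equiv0$. Hence $\us_0(\uu)[0]\equiv\us_0(\uu)[1]\equiv0$.

Next let $j\geq1$ and $l=0$. For $\eta\in\mu_q$ let $\uu^\eta$ be obtained from $\uu$ by replacing $\xi_1$ with $\eta\xi_1$. Put $u:=(j,\chi(\uu)^{-1})$, apply Lemma \ref{cong}(ii) to $(\uu,u)$ and to $(\uu^\eta,u)$, and subtract. The terms with $i\geq1$ cancel, and the two terms $\us_0$ are covered by the first case. We get
\begin{equation}\label{eta}
\us_j(\uu)[0]\equiv\us_j(\uu^\eta)[0].
\end{equation}
Let $V_s$ be the $\Q(\mu_N)$-span of the $a_{(s,\xi)}$. Let $V_s^\circ$ be the subspace of functions vanishing on $q\N$. It is spanned by the differences $a_{(s,\xi)}-a_{(s,\eta\xi)}$, and $V_s^\circ V_t\subseteq V^\circ_{s+t}$. By \eqref{eta}, to prove $\us_j(\uu)[0]\equiv0$ it suffices to write $\tilde\sigma(\uu)$ as a linear combination of regularised sums of the same weight whose first entry lies in some $V_s^\circ$.

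Since $p\mid N$, the functions $\rho_{(s,\xi)}$ lie in $V_s$ and span a complement of $V_s^\circ$. Also $\fr$ kills $\sigma_p(\uv)$ for non-empty $\uv$. So by multilinearity we need only consider
$$
\tilde\sigma(\rho_{v_1},\dots,\rho_{v_i},f_1,\dots,f_m),\qquad m\geq1,\quad f_1\in V_s^\circ .
$$
If $i\geq1$, then $\sigma_p(v_1,\dots,v_i)\,\sigma(f_1,\dots,f_m)$ is killed by $\fr$. By the product formula it equals $\sigma(\rho_{v_1},\dots,\rho_{v_i},f_1,\dots,f_m)$ plus sums of the same shape with smaller $i$. Induction on $i$ proves the claim.

Now Lemma \ref{cong}(ii) gives $\us_0(\uu)[0]\equiv0$ for every $\uu$ of weight $w$, because all its other terms have positive subscripts. Lemma \ref{cong}(i) with $j=l=0$ then gives $C(\uu)\equiv0$. The same congruence carries the result from $l=0$ to every $l$, for all $j$.
\end{proof}

We compare this with \cite[\S2]{U2}. There the summands are $\xi^nn^{-s}$, with $\xi\in\mu_M$ and $s\geq0$, restricted to a residue class modulo $p$. The sums are expanded in the same functions $\sigma_p(\uv)$, with coefficients in a ring of $\Q_p(\mu_M)$-valued elements of $\cF$. So the two regularisations agree. The $\Q(\mu_M)$-algebra $\cP_M$ is generated by numbers denoted $\underline\sigma$ and $\underline\gamma$. The former are the values of the regularised sums at $x_1$. The latter are zero or, up to $M$-th roots of unity, their Taylor coefficients at $x_1$.

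\begin{corollary}\label{PM}
We have $\cP_M[\mu_p]=\cL_{pM}$ and $\cP_M=\cL_{pM}\cap\Q_p(\mu_M)$.
\end{corollary}

\begin{proof}
Take $N=pM$. By Fourier inversion modulo $p$, the sums of \cite{U2} have the same $\Q(\mu_N)$-span as the sums \eqref{sums} with $s_i\geq0$ allowed. Hence $\cL_N\subseteq\cP_M[\mu_p]$.

The span of the functions $n^e\xi^n\sigma(\uu)(n)$ with $e\geq0$ contains $\sum_{0<m<n}m^e\xi^m\sigma(\uu)(m)$ for every $e\in\Z$. This is clear for $e<0$, and follows for $e\geq0$ by summation by parts and induction on the depth. So this span contains the sums with some $s_i=0$. Taking Taylor coefficients of the regularisations gives $\cP_M\subseteq\cR_N=\cL_N$.

The second equality follows from the first, since $\cP_M\subseteq\Q_p(\mu_M)$ and a primitive $p$-th root of unity has degree $p-1$ over this unramified field.
\end{proof}

\section{Proof of Theorem 1.2}

\subsection{Cyclotomic $p$-adic multi-zeta values}
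We use Berkovich's extension of Coleman integration \cite[Theorem 1.6.1]{Be}, for the branch $\log p=0$. It attaches to each smooth $\Cp$-analytic space $Y$ a sheaf of $\cO_Y$-algebras $\cS_Y$, whose sections are analytic near every $\Cp$-point, with the following properties.

(B1) The sheaves $\cS$ are stable under differentiation and under pull-back by morphisms, and $\log\in\cS(\Gm)$.

(B2) If $Y$ is connected and $f\in\cS(Y)$ satisfies $df=0$, then $f$ is constant.

(B3) Closed one-forms with coefficients in $\cS_Y$ are \'etale locally exact. Hence they have primitives in $\cS(Y)$ if $H^1(Y,\Cp)=0$, in particular if $Y$ is contractible.

We apply (B3) only to complements of hypersurfaces in $\mathbb{A}^n$, which are contractible. Indeed, move a point $x$ through the Gauss points of the polydiscs centred at $x$, with radius increasing from $0$ to $\max(1,|x_1|,\dots,|x_n|)$. This does not decrease the absolute value of any polynomial, and it retracts the space onto a ray.

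Let $\Sigma:=\{0\}\cup\mu_N$ and $A:=\Cp\langle\langle e_a:a\in\Sigma\rangle\rangle$, with augmentation ideal $I$. We write $f[v]$ for the coefficient of a monomial $v$ in $f$, and $x^E:=\exp(E\log x)$ for $E\in I$. Analyticity of a series is meant coefficientwise. All solutions and gauge transformations below have degree zero part $1$. The equation
$$
dG=\omega G,\qquad\omega:=\sum_{a\in\Sigma}e_a\frac{dz}{z-a},
$$
has near each $a\in\Sigma$ a unique solution $P_a(z)(z-a)^{e_a}$ with $P_a$ analytic and $P_a(a)=1$. By (B2) and (B3) it has a unique solution $G$ with coefficients in $\cS(\Gm\setminus\mu_N)$ which equals $P_0(z)z^{e_0}$ near $0$. Define $\Phi_a\in A$ by
$$
G=P_a(z)(z-a)^{e_a}\Phi_a\quad\text{near }a,
$$
and put $E_a:=\Phi_a^{-1}e_a\Phi_a$. Recall that $\log(z-a)$ is transcendental over the analytic functions on an annulus around $a$. The {\it regularised value} at $a$ of $\sum_jf_j(z)\log^j(z-a)$, with $f_j$ analytic at $a$, is $f_0(a)$. Thus $\Phi_a$ is the regularised value of $G$ at $a$.

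The {\it cmv}'s of weight $w$ are the coefficients of $\Phi_1$ in degree $w$. By uniqueness $G$ and the $\Phi_a$ are group-like. So $\cZ_{N,v}\cZ_{N,w}\subseteq\cZ_{N,v+w}$, and the $E_a$ are Lie series. Pull-back by $z\mapsto\xi z$ shows that $\Phi_\xi$ is obtained from $\Phi_1$ by $e_a\mapsto e_{\xi a}$. In degree one, $\Phi_\xi[e_a]=\log(\xi-a)$ for $a\neq\xi$, and $\Phi_\xi[e_\xi]=0$. We mark objects of another level $m$ by a superscript $(m)$. If $m\mid N$, setting $e_a=0$ for $a\in\mu_N\setminus\mu_m$ takes $G$ to $G^{(m)}$. Hence $\cZ_{m,w}\subseteq\cZ_{N,w}$, and for $m=M$ also $\cT_{M,w}\subseteq\cT_{N,w}$.

For $p\nmid N$ these are the values in Furusho's normalisation. They generate the same algebra as those of \cite{U2}; see \cite[Theorem 2.8]{Fu} and \cite[\S1]{U2}. For $p\mid N$ the dual graph of the reduction is a tree, so they are also Vologodsky integrals \cite{KL}. We do not use either comparison.

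\subsection{Monodromy around a residue disc}

\begin{lemma}\label{gauge}
Let $W\subseteq\mathbb{P}^1$ be open, and suppose that $\nu_1,\dots,\nu_m$ span the analytic one-forms on $W$ modulo exact forms. For every analytic one-form $\omega'$ on $W$ with values in $I$, there are an analytic series $R$ and elements $B_i\in I$ such that $dR=\omega'R-R\sum B_i\nu_i$.
\end{lemma}

\begin{proof}
In degree $d$ the equation prescribes $dR_d+\sum B_{i,d}\,\nu_i$ in terms of lower degrees.
\end{proof}

Consider an annulus $r_1<|z-c|<r_2$, with $0\leq r_1<r_2\leq\infty$, and a solution of such an equation $dG'=\omega'G'$ with coefficients in $\cS$. By the lemma for the single form $dz/(z-c)$, and by (B2), we have $G'=Q(z)(z-c)^E$ with $Q$ analytic and $E\in I$. The element $E$ is unique, because $\log(z-c)$ is not analytic. We call it the {\it monodromy} of $G'$ on the annulus.

The monodromy does not change if we shrink the annulus, move $c$ within the hole $|z-c|\leq r_1$, make an affine change of coordinate, or multiply $G'$ on the left by an analytic series. It is compatible with substitutions in the variables, and $G'C$ has monodromy $C^{-1}EC$ for constant $C$. The monodromy of $G$ on a punctured disc around $a\in\Sigma$ which avoids $\Sigma$ is $E_a$.

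Choose $0<r<1$ with $|\xi-\bar\xi|\leq r$ for all $\xi\in\mu_{pN}$, and let
$$
V:=\{z\in\mathbb{P}^1:|z-c|>r\text{ for all }c\in\mu_M\},\qquad\nu_c:=\tfrac1p\,d\log(z^p-c^p).
$$

\begin{lemma}\label{frob}
There are an analytic series $R$ on $V$ with $R(0)=1$, and elements $B_c\equiv\sum_{\bar\xi=c}e_\xi\pmod{I^2}$ for $c\in\mu_M$, such that
\begin{equation}\label{GRG}
G(z)=R(z)\cdot\beta\big(G^{(M)}(z^p)\big)\quad\text{on }V\setminus\{0,\infty\},
\end{equation}
where $\beta$ is the substitution $e_0\mapsto e_0/p$, $e_{c^p}\mapsto B_c/p$. The monodromy of $G$ on $r<|z-c|<1$ is $p\,\beta(E^{(M)}_{c^p})$.
\end{lemma}

\begin{proof}
The function $\log(z^p-c^p)-p\log(z-c)$ is analytic on $V$. So by the Mittag-Leffler decomposition, the $\nu_c$ span, modulo $d\cO(V)$, the forms on $V$ which are regular apart from at most a simple pole at $\infty$. We solve
$$
dR=\omega R-R\Big(e_0\frac{dz}z+\sum_cB_c\nu_c\Big),\qquad R(0)=1,
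$$
degree by degree as in Lemma \ref{gauge}. This is possible because $[e_0,R]\,dz/z$ is regular at $0$. Degree one gives the congruence for $B_c$. The two sides of \eqref{GRG} then solve the same equation and agree near $0$, so they are equal by (B2). The last assertion follows from \eqref{GRG} and the first sentence of the proof.
\end{proof}

\begin{proposition}\label{residue}
The monodromy of $G$ on an annulus disjoint from $\Sigma$ is the sum of the $E_a$ over the points $a\in\Sigma$ in its hole.
\end{proposition}

\begin{proof}
We first treat the annulus $|z|>1$ when $N=M$. Call the monodromy there $E_\infty$. Lemma \ref{frob} gives $E_c=p\beta(E_{c^p})$ for $c\in\mu_M$, and \eqref{GRG} gives $E_\infty=p\beta(E_\infty)$. Also $E_0=e_0=p\beta(e_0)$. So $Z:=E_\infty-\sum_{a\in\Sigma}E_a$ satisfies $Z=p\beta(Z)$, and it lies in $I^2$. If $Z\neq0$, its lowest part $Z_d$ satisfies $Z_d=p^{1-d}\pi(Z_d)$, where $\pi$ permutes the variables and $d\geq2$. This is impossible because $\pi$ has finite order. Thus for every $m$ prime to $p$,
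\begin{equation}\label{tame}
E_\infty^{(m)}=\sum_{a\in\{0\}\cup\mu_m}E_a^{(m)} .
\end{equation}

In general we use induction on the size of the set $\Sigma'$ of points of $\Sigma$ in the hole. If $\Sigma'$ is empty, then $G$ is analytic on a disc containing the annulus. If it has one element, the annulus lies in a punctured disc around that point which avoids $\Sigma$.

Otherwise choose an affine coordinate in which the smallest closed disc containing $\Sigma'$ is $|z|\leq1$. We may enlarge the annulus to $1<|z|<r_2$. Choose $m$ prime to $p$ and $0<r'<1$ so that $\Sigma'$ is covered by the discs $|z-a|\leq r'$ with $a\in\{0\}\cup\mu_m$. Let $W$ be the complement of these discs in $|z|<r_2$. Lemma \ref{gauge} for the forms $dz/(z-a)$, together with (B2), gives $G=R'\cdot\gamma(G^{(m)})\cdot C$ on $W$. Here $R'$ is analytic, $\gamma$ is a substitution and $C$ is constant. By \eqref{tame}, the monodromy of $G$ on $1<|z|<r_2$ is the sum of its monodromies on the annuli $r'<|z-a|<1$. The hole of each of these contains a proper subset of $\Sigma'$, so the induction hypothesis applies.
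\end{proof}

Combining the last two statements we obtain
\begin{equation}\label{TB}
T_c=p\,\beta(E^{(M)}_{c^p}),\qquad c\in\mu_M .
\end{equation}
In each degree the right hand side is the corresponding part of $B_c$ plus a Lie polynomial in $e_0$ and the lower parts of the $B_{c'}$. By induction, the $B_c$ are Lie series.

\subsection{Proof of Theorem \ref{fixed}}
The coefficients of the $B_c$ are given by the following formula.

\begin{proposition}\label{formula}
Let $U_l:=\sum_{c\in\mu_M}c^{-l}B_c$. Let $j,k\geq0$, $s_i\geq1$ and $\xi_1,\dots,\xi_{k+1}\in\mu_N$, and let $\uu$ be the word with letters $u_i=(s_i,\xi_{i+1}/\xi_i)$ for $1\le i\le k$. Then
$$
U_l[e_0^je_{\xi_{k+1}}e_0^{s_k-1}e_{\xi_k}\cdots e_0^{s_1-1}e_{\xi_1}]=(-1)^k\,\bar\xi_{k+1}^{\,-l}\;\us_j(\uu)[l].
$$
\end{proposition}

\begin{proof}
Near $0$ write
$$
G=\sum_{n\geq0}g(n)z^nz^{e_0},\qquad\beta(G^{(M)}(z^p))=\sum_{n\geq0}g'(n)z^nz^{e_0},\qquad R=\sum_{n\geq0}h(n)z^n.
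$$
We regard $g(n)$ and $g'(n)$ as elements of the left module $A/Ae_0$, that is, we discard the monomials ending in $e_0$. The differential equation of $G$ reads
$$
g(n)=-(n-e_0)^{-1}S(n),\qquad S(n):=\sum_{\xi\in\mu_N}e_\xi\sum_{0\leq m<n}\xi^{m-n}g(m).
$$
No monomial of $S$ begins with $e_0$, and induction on $k$ gives
\begin{equation}\label{Scoef}
S(n)[e_{\xi_{k+1}}e_0^{s_k-1}e_{\xi_k}\cdots e_0^{s_1-1}e_{\xi_1}]=(-1)^k\xi_{k+1}^{-n}\,\sigma(\uu)(n).
\end{equation}
Similarly, $\nu_c=-\sum_{n\in p\N}c^{-n}z^n\,dz/z$ shows that $g'(n)=0$ for $p\nmid n$, and that for $n\in p\N$,
$$
g'(n)=-(n-e_0)^{-1}\sum_cc^{-n}B_c\Big(1+\sum_{0<m<n}c^mg'(m)\Big).
$$
By induction on the degree, the coefficients of $g'$ are $\Cp$-linear combinations of functions $\rho_u\sigma_p(\uv)$. Those of the inner sum are then combinations of $\sigma_p$ of non-empty words. Therefore the expansion of $\fr(g')$ at $x_l$ is $-(\epsilon-e_0)^{-1}U_l$.

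An element of $\cO(V)$ is a constant plus $\sum_c\sum_{i\geq0}\lambda_{ci}(1-z/c)^{-i-1}$, where the $\lambda_{ci}$ decay exponentially in $i$. For $n\geq1$ its $n$-th Taylor coefficient is
$$
\sum_cc^{-n}\sum_{i\geq0}(-1)^i\lambda_{ci}\binom{-n-1}{i}.
$$
A Mahler series with exponentially decaying coefficients is locally analytic \cite{Am}. So the coefficients of $h$, restricted to $\N$, lie in $\cF$. By \eqref{GRG},
$$
g(n)-g'(n)=h(n)+\sum_{0<m<n}h(n-m)g'(m).
$$
Lemma \ref{sum}, specialised to $x=n$, shows that the right hand side has coefficients in $\cF_\sigma$. Hence $\fr(g)-\fr(g')$ has no pole at $x_l$.

Let $\sum_jS_{j,l}\,\epsilon^j$ be the expansion of $\fr(S)$ at $x_l$. The vanishing of the residue of $(\epsilon-e_0)^{-1}(\fr(S)-U_l)$ says that $U_l=\sum_je_0^jS_{j,l}$ in $A/Ae_0$. Together with \eqref{Scoef} this is the formula.
\end{proof}

\begin{proposition}\label{RT}
For all $N$ and $w$ we have $\cR_{N,w}=\cT_{N,w}$.
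\end{proposition}

\begin{proof}
A Lie series vanishes on the shuffle product of $e_0$ with any non-empty monomial. So its coefficients in a given degree $\geq2$ are rational linear combinations of those on monomials not ending in $e_0$. By Proposition \ref{formula} and Fourier inversion, the coefficients of the $B_c$ in degree $w+1$ therefore span the same space as the numbers $\us_j(\uu)[l]$ of weight $w$.

We use induction on $w\geq1$. Let $\pi$ be the substitution $e_0\mapsto e_0$, $e_{c^p}\mapsto\sum_{\bar\xi=c}e_\xi$. In degree $w+1$, equation \eqref{TB} says that
\begin{equation}\label{TBw}
T_{c,w+1}-p^{-w}\pi\big(E^{(M)}_{c^p,w+1}\big)-B_{c,w+1}
\end{equation}
has coefficients in $\sum_{0<v<w}\cT_{M,v}\cR_{N,w-v}$. By induction this space lies in $\cR_{N,w}\cap\cT_{N,w}$, as do the products of lower weights which occur in either of these two spaces.

Suppose that $N=M$. Then $E_c^{(M)}=T_c$, and the first two terms of \eqref{TBw} are obtained from the tuple $(T_{c,w+1})_c$ by applying $1-p^{-w}\Pi$, where $\Pi$ is a permutation matrix. This operator is invertible over $\Q$, so $\cR_{M,w}=\cT_{M,w}$. For general $N$, the coefficients of the middle term lie in $\cT_{M,w}=\cR_{M,w}\subseteq\cR_{N,w}\cap\cT_{N,w}$. So $T_{c,w+1}$ and $B_{c,w+1}$ agree modulo this intersection, which proves the equality.
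\end{proof}

Theorem \ref{fixed} follows from Propositions \ref{linear} and \ref{RT}.

\section{Proof of Theorem 1.1}

It remains to recover the series $\Phi_\xi$ from the series $T_c$. We put $\cZ^{\dec}_w:=\sum_{0<v<w}\cZ_{N,v}\cZ_{N,w-v}$.

\subsection{Reduction to one residue disc}
Call a coefficient $\Phi_\xi[v]$, with $\xi\in\mu_N$, {\it pure} if every variable $e_a$ in $v$ has $a\in\xi\mu_q$, and {\it mixed} otherwise. Every pure coefficient is equal to a pure coefficient of $\Phi_1$.

\begin{lemma}\label{mixed}
The mixed coefficients of weight $w$ lie in $\cT_{N,w}+\cZ^{\dec}_w$.
\end{lemma}

\begin{proof}
Modulo $\cZ^{\dec}_w$, the part of $E_\xi$ of degree $w+1$ is the commutator $[e_\xi,\Phi_{\xi,w}]$. So for a monomial $v$ of degree $w-1$ and $b\in\Sigma$,
\begin{equation}\label{rot}
T_{\bar\xi}[e_\xi ve_b]\equiv
\begin{cases}
\Phi_\xi[ve_b]&\text{if }b\notin\xi\mu_q,\\
\Phi_\xi[ve_b]-\Phi_b[e_\xi v]&\text{if }b\in\xi\mu_q.
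\end{cases}
\end{equation}
Let $\Phi_\xi[ve_b]$ be mixed. In the first case we are done. In the second, $\Phi_b[e_\xi v]$ is also mixed, and its last variable with index outside $\xi\mu_q$ is one step closer to the end. We conclude by induction on this distance.
\end{proof}

\subsection{Weight one}

\begin{proof}[Proof of Proposition \ref{sharp}]
The coefficient $T_c[e_ae_b]$ is $\pm\log(a-b)$ if exactly one of $a,b$ lies in $c\mu_q$, and is zero otherwise. So $\cL_{N,1}=\cT_{N,1}$ is spanned by the $\log(1-\xi)$ with $\xi\in\mu_N\setminus\mu_q$. The question is whether it contains $\log(1-\eta)$ for all $\eta\in\mu_q\setminus\{1\}$.

For a prime $\ell\mid M$, the identity $1-\eta^\ell=\prod_{\zeta\in\mu_\ell}(1-\zeta\eta)$ gives $\log(1-\eta^\ell)\equiv\log(1-\eta)$ modulo $\cT_{N,1}$. Also $\log(1-\eta^{-1})=\log(1-\eta)$. If $-1$ and these primes generate $(\Z/q)^\times$, then the numbers $\log(1-\eta)$, for $\eta$ of a fixed order, are congruent to each other. Their sum is $\log p=0$, so they lie in $\cT_{N,1}$.

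Otherwise there is a non-trivial even character $\chi$ modulo $q$ with $\chi(\ell)=1$ for all $\ell\mid M$. Fix a complex absolute value $|\cdot|_\infty$ on $\Q(\mu_N)$, let $g_a$ be the automorphism $\xi\mapsto\xi^a$, and define a homomorphism $\lambda:\Q(\mu_N)^\times\to\mathbb{C}$ by
$$
\lambda(x):=\sum_{a\in(\Z/N)^\times}\chi(a)\ln|g_ax|_\infty .
$$
It factors through the norm to $\Q(\mu_q)$ and vanishes on $\Q(\mu_M)^\times$. If $\eta\in\mu_q\setminus\{1\}$ and $\zeta\in\mu_M$ has order $m>1$, then the norm of $1-\zeta\eta$ is a power of $\prod_{d\mid m}(1-\eta^d)^{\mu(m/d)}$. Since $\chi(d)=1$ for $d\mid m$ and $\sum_{d\mid m}\mu(m/d)=0$, we get $\lambda(1-\zeta\eta)=0$. Thus $\lambda$ kills $p$ and every $1-\xi$ with $\xi\in\mu_N\setminus\mu_q$.

If the order of $\eta$ is the conductor of $\chi$, then $\lambda(1-\eta)$ is a non-zero multiple of $L(1,\bar\chi)\neq0$. An element of the kernel of $\log$ has a non-zero power in $p^{\Z}$. So $\log(1-\eta)$ is not in the $\Q$-span of the $\log(1-\xi)$ with $\xi\in\mu_N\setminus\mu_q$. By Brumer's theorem \cite{Br}, $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ remain so over $\overline{\Q}$. Hence $\log(1-\eta)\notin\cL_{N,1}$.
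\end{proof}

\subsection{Deforming the roots of unity}
In this subsection $q>1$, and $N$ is divisible by $1,2,\dots,q$. Fix a primitive $q$-th root of unity $\eta$.

Let $\Lambda:=\Cp\langle\langle y_1,\dots,y_q\rangle\rangle$. For distinct $i,j\in\{*,0,1,\dots,q\}$ define operators $\Omega_{ij}=\Omega_{ji}$ on $\Lambda$ as follows. For $1\leq b\leq q$ put
$$
\Omega_{0b}(x):=y_bx,\qquad\Omega_{*b}(x):=-xy_b,\qquad\Omega_{*0}:=0.
$$
For distinct $b,b'\geq1$ let $\Omega_{bb'}$ be the derivation with $y_b\mapsto[y_b,y_{b'}]$ and $y_{b'}\mapsto[y_{b'},y_b]$ which kills the other variables. These operators raise the degree by one and have integer matrices. They satisfy the infinitesimal braid relations: for distinct indices,
\begin{equation}\label{braid}
[\Omega_{ij},\Omega_{kl}]=0,\qquad[\Omega_{ij},\Omega_{ik}+\Omega_{jk}]=0.
\end{equation}
To check those involving $0$ or $*$, note that the commutator of a derivation $\delta$ with left or right multiplication by $y$ is the same multiplication by $\delta y$. For the second relation with indices $1,2,3$, note that $\Omega_{12}+\Omega_{13}+\Omega_{23}$ acts on $y_1,y_2,y_3$ as the commutator with $y_1+y_2+y_3$, an element killed by $\Omega_{12}$. The first relation for two derivations is immediate.

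Define
$$
D_0:=-\sum_{0\leq i<j\leq q}j\,\Omega_{ij}-\sum_{b=1}^qb\,\Omega_{*b},\qquad
D_\xi:=\sum_{\substack{0\leq i<j\leq q\\ \xi^i=\xi^j}}\Omega_{ij}\quad(\xi\in\mu_N).
$$
Note that $D_0(1)=0$. Let $\psi:A\to\operatorname{End}(\Lambda)$ be the substitution $e_a\mapsto D_a$. Let $\phi:A\to\Lambda$ be the substitution which sends $e_{\eta^{-b}}$ to $y_b$ for $1\leq b\leq q$, and the other variables to $0$. The coefficients of $\phi(\Phi_1)$ are exactly the pure coefficients of $\Phi_1$.

\begin{proposition}\label{deform}
We have $\phi(\Phi_1)=\psi(\Phi_\eta)(1)$.
\end{proposition}

\begin{proof}
Put $z_*=0$ and $z_0=z$, and let $z_1,\dots,z_q$ be further variables. By \eqref{braid}, the form $\Omega:=\sum_{\{i,j\}}\Omega_{ij}\,d\log(z_i-z_j)$ defines a flat connection. Let $F$ be the power series in $z$ determined by
$$
\frac{\partial F}{\partial z}=\sum_{b=1}^q\frac{y_b}{z-z_b}F,\qquad F|_{z=0}=1 .
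$$
Its coefficients are multiple logarithms. They are power series in the $z/z_b$ which converge when all $|z/z_b|<1$. We have $dF=\Omega F$, which is the usual differential equation of multiple logarithms \cite{Go}. Indeed, by flatness the series $\partial F/\partial z_b-\sum_{i\neq b}\Omega_{ib}F/(z_b-z_i)$ satisfies the same equation in $z$ as $F$. It vanishes at $z=0$, so it is zero.

Now substitute $z_b=t^{-b}$. Then $\Omega$ is regular on
$$
Y:=\Big\{(z,t)\in\mathbb{A}^2:\ t\prod_{0<d<q}(1-t^d)\prod_{b=1}^q(1-zt^b)\neq0\Big\}.
$$
By flatness and (B3), applied degree by degree, there is a solution of $d\mathbf F=\Omega\mathbf F$ with coefficients in $\cS(Y)$ and $\mathbf F(0,\eta)=1$. The open subset of $Y$ where all $|zt^b|<1$ is connected, because it is a union of discs meeting the connected curve $z=0$. By (B2), $\mathbf F=F$ on this subset. We restrict $\mathbf F$ to two lines through the point $(1,\eta)$.

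On the line $t=\eta$ the equation is $d\mathbf F=\phi(\omega)\mathbf F$, with value $1$ at $z=0$. Hence
$$
\mathbf F(z,\eta)=\phi(G(z)),
$$
and the regularised value at $z=1$ is $\phi(\Phi_1)$.

On the line $z=1$ we have $z_i=t^{-i}$ for all $0\leq i\leq q$. For $i<j$,
$$
d\log(t^{-i}-t^{-j})=-j\frac{dt}t+\sum_{\xi^{j-i}=1}\frac{dt}{t-\xi},
$$
and all these $\xi$ lie in $\mu_N$ by our hypothesis. So $\Omega$ restricts to $\psi(\omega)$. For $0<|t|<1$, the function $\mathbf F(1,t)$ is a power series in $t$ with constant term $1$. The same is true of $\psi(G(t))(1)$, because $D_0(1)=0$. The equation has only one such solution, since $n-D_0$ is invertible for $n\geq1$. By (B2),
$$
\mathbf F(1,t)=\psi(G(t))(1)\quad\text{on }\Gm\setminus\mu_N,
$$
and the regularised value at $t=\eta$ is $\psi(\Phi_\eta)(1)$.

It remains to compare the two regularised values. Since $\eta$ has order $q$, the only component of $\mathbb{A}^2\setminus Y$ through $(1,\eta)$ is the zero set of $u:=1-zt^q$. Take a small open polydisc $\Delta$ around this point, with coordinates $u$ and $t$. A closed form $f\,du/u+g\,dt$ with $f,g\in\cO(\Delta)[\log u]$ has a primitive in that ring. Indeed, $u\,\partial/\partial u$ is surjective on the ring, so we may assume that $f=0$, and then $g$ is an analytic function of $t$ alone. By (B2) and induction on the degree, $\mathbf F=\sum_jF_j\log^ju$ on $\Delta\cap Y$, with $F_j$ analytic on $\Delta$ and the sum finite in each degree.

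On the first line $\log u=\log(z-1)$. On the second, $\log u-\log(t-\eta)$ is analytic near $\eta$, and its value there is $\log(-q/\eta)=0$. So both regularised values are equal to $F_0(1,\eta)$.
\end{proof}

\begin{lemma}\label{commute}
The operators $D_\xi$ with $\xi\in\mu_q$ commute with each other.
\end{lemma}

\begin{proof}
For $J\subseteq\{0,\dots,q\}$ let $\Omega_J$ be the sum of the $\Omega_{ij}$ over the pairs $i<j$ in $J$. By \eqref{braid} it commutes with $\Omega_{kl}$ when $k,l$ are both in $J$ or both outside $J$. So $\Omega_J$ and $\Omega_{J'}$ commute when $J$ and $J'$ are nested or disjoint. If $\xi$ has order $d$, then $D_\xi=\sum_J\Omega_J$, where $J$ runs over the residue classes modulo $d$. Two residue classes modulo powers of $p$ are nested or disjoint.
\end{proof}

\begin{corollary}\label{pure}
The pure coefficients of weight $w\geq2$ lie in $\cT_{N,w}+\cZ^{\dec}_w$.
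\end{corollary}

\begin{proof}
By Proposition \ref{deform}, $\phi(\Phi_1)=\sum_v\Phi_\eta[v]\,\psi(v)(1)$, and each $\psi(v)(1)$ has integer coefficients and the same degree as $v$. The terms with $\Phi_\eta[v]$ mixed are covered by Lemma \ref{mixed}. Since $\Phi_\eta$ is group-like, Lemma \ref{commute} shows that the remaining terms add up to
$$
\exp\Big(\sum_{\xi\in\mu_q}\Phi_\eta[e_\xi]\,D_\xi\Big)(1).
$$
The coefficients of this series in degree $w$ are homogeneous polynomials of degree $w$ in {\it cmv}'s of weight one. For $w\geq2$ they lie in $\cZ^{\dec}_w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For every $N$, Proposition \ref{RT} gives
$$
\cL_{N,w}\subseteq\cR_{N,w}=\cT_{N,w}\subseteq\cZ_{N,w}.
$$

Suppose that $N$ is divisible by $1,2,\dots,q$. We show by induction on $w\geq1$ that $\cZ_{N,w}=\cT_{N,w}$. The induction hypothesis gives $\cZ^{\dec}_w\subseteq\cT_{N,w}$, so by Lemma \ref{mixed} only the pure coefficients remain. If $q=1$, the only one is $\Phi_1[e_1^w]=\Phi_1[e_1]^w/w!=0$. If $q>1$ and $w\geq2$, we use Corollary \ref{pure}. If $q>1$ and $w=1$, we use Proposition \ref{sharp}: every prime $\ell<q$ other than $p$ divides $M$, and these primes generate $(\Z/q)^\times$.

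Now let $N$ be arbitrary. If $q=1$, then $N^*=pN$, and by Proposition \ref{linear}
$$
\cZ_{N,w}=\cT_{N,w}=\cR_{N,w}\subseteq\cR_{pN,w}=\cL_{pN,w}.
$$
If $q>1$, then the $p$-part of $N^*$ is again $q$, and by Theorem \ref{fixed}
$$
\cZ_{N,w}\subseteq\cZ_{N^*,w}=\cT_{N^*,w}=\cL_{N^*,w}.
$$
This proves Theorem \ref{main}.

The first assertion of Corollary \ref{unver} follows from Corollary \ref{PM} and Theorem \ref{fixed}. If $M$ is divisible by $1,2,\dots,p-1$, then $(pM)^*=pM$, so $\cP_M[\mu_p]=\cL_{pM}=\cZ_{pM}$. \qed

\end{document}
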